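\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dF}{\mathbb F}
\newcommand{\dH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\tmix}{\mathrm t_{\textsc{mix}}}
\newcommand{\trel}{\mathrm t_{\textsc{rel}}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Varent}{\mathrm{Varent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\dep}{\mathrm{dep}}

\title{Cayley expanders with and without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
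\begin{document}
\maketitle

\begin{abstract}
Simple random walk is conjectured to exhibit cutoff on all vertex-transitive
expanders. We show that the weighted version of this conjecture is false: there
are symmetric random walks on finite groups with a bounded number of generators,
a spectral gap arbitrarily close to one, and no cutoff. Only one generator and
its inverse carry a vanishing weight. The same mechanism produces unweighted
Cayley graphs of logarithmic degree with a uniform spectral gap and no cutoff.
The latter live on two-step nilpotent groups, and disprove a conjecture of
Hermon, Huang and Salez. In the other direction, we prove cutoff for all weighted
Cayley expanders on groups $G$ having an abelian subgroup of index $|G|^{o(1)}$,
and our examples show that $o(1)$ cannot be replaced by any positive constant.
The original conjecture, for unweighted graphs of bounded degree, remains open.
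\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The cutoff phenomenon}
Let $G$ be a finite group and $\mu$ a symmetric probability measure whose support
generates $G$. The \emph{random walk} $(X_t)_{t\ge0}$ starts at the identity and,
at rate $1$, is multiplied on the right by an independent sample from $\mu$. Its
\emph{mixing time} at precision $\varepsilon\in(0,1)$ is
\[
\tmix(\varepsilon):=\min\{t\ge0\colon\tv(X_t)\le\varepsilon\},
\]
where $\tv(X)$ is the total-variation distance between the law of $X$ and the
uniform law. Its \emph{relaxation time} $\trel$ is the inverse of its spectral
gap. We consider sequences of such walks with $|G|\to\infty$, and omit the index.
The sequence exhibits \emph{cutoff} if
$\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$;
see \cite{AD,Diaconis,LP} for history and examples.

Cutoff requires the \emph{product condition} $\trel\ll\tmix(1/2)$, and much
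recent work looks for situations in which a condition of this kind is also
sufficient. The main tool is \emph{varentropy}, defined by
$\Varent(X):=\Var[\log\nu(X)]$ where $\nu$ is the law of $X$. Salez
\cite{SalezJEMS} proved that
\begin{equation}\label{window}
\tmix(\varepsilon)-\tmix(1-\varepsilon)\ \le\ \frac{2\trel}{\varepsilon^2}
\left(1+\sqrt{\Varent\left(X_{\tmix(1-\varepsilon)}\right)}\right),
\qquad\varepsilon\in(0,1/2).
\end{equation}
Varentropy can be controlled under non-negative curvature. This led to the
criteria of Salez \cite{SalezJEMS} and of Pedrotti and Salez \cite{PS}, which
apply to conjugacy-invariant walks. A later criterion \cite{PSlocal} asks instead
for a Poincar\'e inequality along the trajectory.

\subsection{Transitive expanders}
Bounded-degree expanders satisfy the product condition with much room to spare,
but they are negatively curved \cite{SalezGAFA}, and some of them have no cutoff
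\cite{LS}. It is believed that spatial homogeneity excludes such examples:
\emph{simple random walk should exhibit cutoff on all vertex-transitive
expanders}. See \cite[Question 5]{LP} and \cite[Conjecture 1]{SalezExp}.
Positive results on deterministic expanders include Ramanujan graphs \cite{LuP}
and other families with very strong spectral or expansion properties
\cite{BL,Alt}.

On the negative side, a classical idea of Pak (see \cite[Chapter 18]{LP})
prevents cutoff on a group by letting the walk jump to a uniform element at a
rate of order $1/\tmix$. This uses $|G|$ generators. Blachar, Hermon and Salez
\cite{BHS} found sparser versions on abelian groups: some have polynomial degree
and a uniform spectral gap, others have barely super-logarithmic degree and
satisfy the product condition. They also proved that no abelian counterexample
has degree $O(\log|G|)$.

We will call $(G,\mu)$ a sequence of \emph{weighted Cayley expanders} if
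\[
|G|\to\infty,\qquad|\mathrm{supp}(\mu)|=O(1),\qquad\trel=O(1).
\]
Counting words and using the spectral gap then gives
$\tmix(\varepsilon)=\Theta(\log|G|)$ for each fixed $\varepsilon$. To our
knowledge, no such sequence without cutoff was known.

\subsection{Main results}
Our first result provides one, by adding a single light generator to an ordinary
expander.

\begin{theorem}[Weighted Cayley expanders without cutoff]\label{th:main}
Fix $\delta\in(0,1)$. There is a sequence of groups $G$ with $|G|\to\infty$,
symmetric multisets $S\subseteq G$ of constant size, elements $a\in G$ and
numbers $\eta=\Theta(1/\log|G|)$, with the following properties.
\begin{enumerate}[(i)]
\item All non-trivial eigenvalues of the transition matrix of simple random walk
on $\mathrm{Cay}(G,S)$ lie in $[-\delta,\delta]$.
\item $G$ has an abelian normal subgroup of index at most $|G|^\delta$.
\item The walk driven by
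$\mu=(1-\eta)\,\mathrm{Unif}(S)+\eta\,\mathrm{Unif}\{a,a^{-1}\}$ has no cutoff.
More precisely,
\[
\tmix(0.4)\ \ge\ 1.03\,\tmix(0.96).
\]
\end{enumerate}
\end{theorem}

Unlike Pak's jump, multiplication by $a$ is deterministic and has no mixing
effect of its own. What it changes is the efficiency of the \emph{other} steps.
The walk driven by $S$ quickly fills a large set which behaves almost like a
subgroup, and from then on it produces entropy at a reduced rate. One use of $a$
moves this set into general position and restarts the fast phase. Whether this
happens in time is decided by a Poisson clock.

If the degree may grow logarithmically, the same effect occurs without weights,
and in groups that are barely non-abelian.

\begin{theorem}[Unweighted examples of logarithmic degree]\label{th:nil}
There is a sequence of two-step nilpotent groups $G$ with $|G|\to\infty$, and
sets of involutions $S\subseteq G$ with $|S|=O(\log|G/[G,G]|)$, such that simple
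random walk on $\mathrm{Cay}(G,S)$ has $\trel=O(1)$,
$\tmix(1/2)=\Theta(\log|G|)$, and no cutoff.
\end{theorem}

Our last result is a cutoff criterion. It involves no curvature assumption and
no lower bound on the weights.

\begin{theorem}[Cutoff from a large abelian subgroup]\label{th:pos}
Let $\mu$ be a symmetric measure on $G$ whose support generates $G$ and has at
most $d$ elements, where $d\ge2$. Let $A$ be any abelian subgroup of $G$, and set
$w:=\trel^3\,(\log d)^2\,\log(e[G:A])$. Then for $\varepsilon\in(0,1/2)$,
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\ \le\ \frac{C}{\varepsilon^2}
\left(w+\sqrt{w\,\tmix(1-\varepsilon)}\right),
\]
where $C$ is universal. In particular, cutoff occurs as soon as
$\tmix(1/2)\gg w$.
\end{theorem}

\begin{remark}[What remains open]
We do not settle the transitive expander conjecture in its original form.
Theorem~\ref{th:main} needs a weight of order $1/\log|G|$, and
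Theorem~\ref{th:nil} needs a degree of order $\log|G|$.
\end{remark}

\section{Applications}

\subsection{A sharp threshold for expanders}
On weighted Cayley expanders, the parameter $w$ is of order $\log(e[G:A])$.
Theorems \ref{th:main} and \ref{th:pos} therefore match.

\begin{corollary}[Index threshold]\label{co:index}
A sequence of weighted Cayley expanders exhibits cutoff whenever $G$ has an
abelian subgroup of index $|G|^{o(1)}$. For every fixed $\delta>0$, this becomes
false if $|G|^{o(1)}$ is replaced by $|G|^\delta$.
\end{corollary}

In particular, the transitive expander conjecture holds for all Cayley graphs of
such groups, however small their (uniform) spectral gap may be.

\begin{example}[Semi-direct products]
Let $G=\dF_2^{p+1}\rtimes\mathrm{SL}_2(\dF_p)$, where the coordinates are permuted
as the points of the projective line. Alon, Lubotzky and Wigderson \cite{ALW}
showed that these groups have expanding generating sets of bounded size. The
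subgroup $\dF_2^{p+1}$ has index $O(\log^3|G|)$. Hence every such generating set
gives cutoff, with a window $O(\sqrt{\log|G|\log\log|G|})$.
\end{example}

\subsection{Nilpotent groups}
Hermon, Huang and Salez \cite[Conjecture 1]{HHS} conjectured that the product
condition is equivalent to cutoff on nilpotent groups of bounded step, provided
that the non-zero weights of the (symmetrized) projection of $\mu$ on $G/[G,G]$
are $\Omega(1/\log|G/[G,G]|)$. They proved this when the sparsity assumption is
strengthened by a factor of order $\log\log|G|$, and the abelian case was settled
in \cite{BHS}. In Theorem~\ref{th:nil} all projected weights are at least $1/|S|$,
so we obtain the following.

\begin{corollary}
The conjecture of Hermon, Huang and Salez is false, even for symmetric simple
random walks with a uniform spectral gap on groups of step two.
\end{corollary}

\subsection{Varentropy on groups}
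It was suggested in \cite{SalezExp} that the transitive expander conjecture might
follow from a universal varentropy estimate. Applying (\ref{window}) with
$\varepsilon=0.04$ to the walks of Theorem~\ref{th:main} limits the form that
such an estimate can take.

\begin{corollary}[Quadratic varentropy]
There are weighted Cayley expanders on which $\Varent(X_t)=\Omega(t^2)$ at a time
$t=\Theta(\log|G|)$.
\end{corollary}

Thus, no bound $\Varent(X_t)=o(t^2)$ holds uniformly over walks on groups with a
given number of generators and a given spectral gap. A proof of the conjecture
would have to use a lower bound on the individual transition probabilities.

\section{Proofs}
Theorem~\ref{th:main} is proved in Sections \ref{sec:construction}--\ref{sec:routes},
Theorem~\ref{th:nil} in Section~\ref{sec:nil}, and Theorem~\ref{th:pos} in
Section~\ref{sec:pos}. The three proofs are independent and each has its own
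notation.

The first two use three standard inequalities. If $X,X'$ are i.i.d.\ in a finite
abelian group $H$, then by Cauchy--Schwarz and Parseval,
\begin{equation}\label{fourier}
4\,\tv(X)^2\ \le\ |H|\,\PP(X=X')-1\ =\ \sum_{\chi\ne1}|\EE\chi(X)|^2,
\end{equation}
where the sum runs over non-trivial characters. If $X=(X_1,X_2)$ takes values in
a product set and $X_2$ is measurable with respect to a $\sigma$-field $\cF$, then
\begin{equation}\label{split}
\tv(X)\ \le\ \EE\left[\tv(X_1\mid\cF)\right]+\tv(X_2).
\end{equation}
Finally, for any event $E$, convexity gives
\begin{equation}\label{event}
\tv(X)\ \le\ 1-\PP(E)+\tv(X\mid E).
\end{equation}

\subsection{Quaternionic expanders}\label{sec:construction}
Write $\dH(K)$ for the Hamilton quaternions with coefficients in a ring $K$. On
$\dH(\dQ)$, the Euclidean modulus $|x|=\sqrt{x\bar x}$ is multiplicative. For an
odd prime $r$, we identify $\dH(\dF_r)$ with the algebra of $2\times2$ matrices
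over $\dF_r$, so that $x\bar x$ becomes the determinant.

Fix an integer $m\ge1/\delta$ and a prime $p\equiv1\pmod4$ with
$p\ge\max\{3^{1000},4/\delta\}$. We let $q\to\infty$ along the primes
$q\equiv1\pmod{4p}$, and we set
\[
n:=\log_pq,\qquad Q:=\{g\in\dH(\dF_q)\colon g\bar g=1\}=\mathrm{SL}_2(\dF_q).
\]
All statements below are for $q$ large enough. Our group is
\[
G:=\dH(\dF_q)^m\rtimes Q,\qquad(v,g)(v',g'):=(v+gv',gg'),
\]
where $g$ multiplies each coordinate of $v'$ on the left. Since
$|G|\sim q^{4m+3}$ and $|Q|\le q^3$, property (ii) holds. We call $v$ the
\emph{translation} and $g$ the \emph{rotation} of $(v,g)$.

\paragraph{Rotations.}
Let $\Sigma$ be the set of the $p+1$ integer quaternions $\alpha$ with
$\alpha\bar\alpha=p$ whose real part is odd and positive and whose other
coefficients are even. A word in $\Sigma$ is \emph{reduced} if no letter is
followed by its conjugate. We use two results of Lubotzky, Phillips and Sarnak
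\cite{LPS}; for the first one, see also \cite[Section 2.6]{DSV}.
\begin{enumerate}[(a)]
\item The product of a reduced word is not in $p\,\dH(\dZ)$, and distinct reduced
words have distinct products, even up to sign.
\item The non-trivial eigenvalues of the adjacency matrix $\mathcal A$ of the
Cayley graph of $Q/\{\pm1\}$ with generators $\alpha/\sqrt p$, $\alpha\in\Sigma$,
lie in $[-2\sqrt p,2\sqrt p]$.
\end{enumerate}
In (b), the generators make sense because $p$ is a square modulo $q$. Define
\[
R:=\left\{\pm\alpha\beta/p\colon\alpha,\beta\in\Sigma,\ \beta\ne\bar\alpha\right\}.
\]
This is a set of $2p(p+1)\le p^{2.001}$ rational quaternions of modulus $1$,
stable under inversion. We reduce it modulo $q$ to act on $Q$. Averaging over $R$
annihilates odd functions on $Q$, and acts on even functions as
$(\mathcal A^2-(p+1))/(p(p+1))$. By (b),
\begin{equation}\label{ramanujan}
\text{averaging over $R$ has norm at most $3/p\le p^{-0.999}$ on centered functions on $Q$.}
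\end{equation}

\paragraph{Translations.}
Let $D$ be the set of integer quaternions whose coefficients lie in $(-p/2,p/2)$.
It is a complete set of residues modulo $p$, and $|x|\le p$ for $x\in D$. Set
\[
\ell:=\lfloor n/100\rfloor,\qquad N:=5\ell p^{\ell+1},\qquad
U:=\left\{\sum_{i=0}^{15}N^ix_i\colon x_0,\ldots,x_{15}\in D\right\}.
\]
The \emph{digits} $x_0,\ldots,x_{15}$ are uniquely determined by the sum. Thus
$|U|=p^{64}$, $U=-U$, and
\begin{equation}\label{sizeU}
\max_{u\in U}|u|\ \le\ p^{0.15n+o(n)}\ =\ q^{0.15+o(1)}.
\end{equation}
Our generators form the multiset
\[
S:=\left\{(u,1)(0,g)(u',1)\colon u,u'\in U^m,\ g\in R\right\},
\]
reduced modulo $q$. It is symmetric, and its size does not depend on $q$.

\paragraph{Expansion.}
Fix a non-trivial additive character $\psi$ of $\dF_q$. For a random element $Y$
of $\dH(\dF_q)$, write $\widehat Y(\xi):=\EE[\psi(\tr(\xi Y))]$, and let $\at(Y)$
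be the mass of its largest atom. The next lemma says that a random rotation makes
Fourier coefficients small.

\begin{lemma}[Random rotations]\label{lm:rot}
Suppose that any two distinct possible values of $Y$ have an invertible
difference. Then for every $\xi\ne0$,
\[
\frac1{|Q|}\sum_{g\in Q}|\widehat Y(\xi g)|^2\ \le\ \at(Y)+\frac1q.
\]
\end{lemma}
\begin{proof}
Let $g$ be uniform on $Q$, with rows $r_1,r_2$. Let $z\ne0$ be a matrix with
columns $c_1,c_2$, and assume by symmetry that $c_2\ne0$. We have
$\tr(gz)=r_1c_1+r_2c_2$. Given $r_1$, the row $r_2$ is uniform on a coset of
$\dF_qr_1$. The conditional mean of $\psi(\tr(gz))$ therefore vanishes unless
$r_1c_2=0$, which has probability $1/(q+1)$. Hence $|\EE\psi(\tr(gz))|\le1/q$.

Now let $Y'$ be an independent copy of $Y$. Then
$|\widehat Y(\xi g)|^2=\EE[\psi(\tr(g(Y-Y')\xi))\mid g]$, and $(Y-Y')\xi\ne0$
unless $Y=Y'$. Since $\PP(Y=Y')\le\at(Y)$, the claim follows.
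\end{proof}

Spectral gaps are known to pass from linear groups to affine groups; see
Lindenstrauss and Varj\'u \cite{LV}. For our generators, this is a short
computation.

\begin{proposition}[Expansion]\label{pr:gap}
The non-trivial eigenvalues of simple random walk on $\mathrm{Cay}(G,S)$ have
modulus at most $4/p$. In particular, property (i) holds.
\end{proposition}
\begin{proof}
Let $T_U,T_R,T_Q$ be the self-adjoint operators on centered functions on $G$ that
average over right multiplication by $U^m\times\{1\}$, $\{0\}\times R$ and
$\{0\}\times Q$ respectively. We must bound $\|T_UT_RT_U\|$. Applying
(\ref{ramanujan}) on each coset of $Q$ gives $\|T_R-T_Q\|\le3/p$. Since $T_Q$ is
an orthogonal projection, $\|T_UT_QT_U\|=\|T_QT_U^2T_Q\|$.

The range of $T_Q$ has an orthogonal basis made of the functions
$(v,g)\mapsto\prod_i\psi(\tr(\xi_iv_i))$ with $(\xi_1,\ldots,\xi_m)\ne0$. Each is
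an eigenfunction of $T_QT_U^2T_Q$, with eigenvalue
\[
\frac1{|Q|}\sum_{g\in Q}\prod_{i=1}^m|\widehat u(\xi_ig)|^2,
\]
where $u$ is uniform on $U$. By (\ref{sizeU}), the difference $z$ of two distinct
elements of $U$ satisfies $0<z\bar z<q$, so it is invertible modulo $q$.
Lemma~\ref{lm:rot}, applied to a non-zero $\xi_i$, bounds the eigenvalue by
$p^{-64}+1/q\le1/p$.
\end{proof}

\subsection{The translation of a long product}
Let $g_1,g_2,\ldots$ be uniform on $R$ and $u_1,u_1',u_2,u_2',\ldots$ uniform on
$U$, all independent. Working in $\dH(\dQ)$, set $h_0:=1$ and
\[
h_k:=g_1\cdots g_k,\qquad Y_k:=\sum_{j=1}^k\left(h_{j-1}u_j+h_ju_j'\right).
\]
Modulo $q$, these describe a product of $k$ independent uniform elements of $S$.
Its rotation is $h_k$, and given $g_1,\ldots,g_k$, the $m$ coordinates of its
translation are independent copies of $Y_k$.

The next two lemmas show that, given the rotations, $Y_k$ is spread over about
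$p^{2k+0.6n}$ values. The term $0.6n$ is acquired during the first $2\ell$ steps.
It is this bonus that the light generator will allow us to collect twice.

\begin{lemma}[Confinement]\label{lm:conf}
Let $k\le2n$ and $c:=\lceil k/2\rceil$. Then $p^ch_c^{-1}Y_k$ is an integer
quaternion of modulus at most $p^{k/2+0.15n+o(n)}$, uniformly in $k$.
\end{lemma}
\begin{proof}
For $0\le j\le k$, the quaternion $h_c^{-1}h_j$ is a product of $|j-c|\le c$
elements of $R$. Hence $p^ch_c^{-1}h_j$ is integral, with modulus $p^c$. It
remains to add up $2k$ terms and use (\ref{sizeU}).
\end{proof}

\begin{lemma}[Spreading]\label{lm:spread}
Let $2\ell\le k\le2n$. With probability $1-o(1)$, uniformly in $k$,
\[
\max_{y\in\dH(\dQ)}\PP\left(Y_k=y\mid g_1,\ldots,g_k\right)\ \le\ p^{-2k-0.59n}.
\]
\end{lemma}
\begin{proof}
Let $\dep(h)$ be the least $r\ge0$ such that $p^rh$ is integral. Cancelling
adjacent conjugate letters, we can write $h_j$ as $\pm p^{-r}$ times a reduced
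word of length $2r$, and then $\dep(h_j)=r$ by (a). At each step the depth changes
by at most $1$. It increases unless the first new letter is conjugate to the last
letter of the reduced word, which has conditional probability at most $1/(p+1)$.
By Azuma's inequality, with probability $1-o(1)$,
\begin{equation}\label{depth}
r_0:=\dep(h_{2\ell})\ge\left(1-\frac3p\right)2\ell,\qquad
r_1:=\max_{j\le k}\dep(h_j)\ge\left(1-\frac3p\right)k.
\end{equation}
Fix rotations satisfying this. For $1\le r\le r_1$, let $j(r)$ be the first index
of depth $r$. Note that $r_0\le r_1$, and that $j(r)\le2\ell$ when $r\le r_0$.

We claim that if the $x_r$ are independent and uniform on $D$, then for
$0\le s\le s'\le r_1$ and any $y\in\dH(\dQ)$,
\begin{equation}\label{digits}
\PP\left(\sum_{s<r\le s'}h_{j(r)}x_r\in y+p^{-s}\dH(\dZ)\right)\ \le\ p^{-2(s'-s)}.
\end{equation}
Indeed, suppose $s'>s$ and set $z:=p^{s'}h_{j(s')}$, which is integral and
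non-zero modulo $p$. Multiplying by $p^{s'}$, we see that the event forces
$zx_{s'}\in p^{s'}y+p\,\dH(\dZ)$. Modulo $p$, the product $zx_{s'}$ is uniform on
a non-zero right ideal of the $2\times2$ matrices over $\dF_p$, and such an ideal
has at least $p^2$ elements. So this constraint has probability at most $p^{-2}$.
Conditioning on $x_{s'}$ and arguing by induction on $s'$ proves (\ref{digits}).

Now let $x_{r,0},\ldots,x_{r,15}$ be the digits of $u'_{j(r)}$, and define
\[
Z_i:=\sum_{1\le r\le r_0}h_{j(r)}x_{r,i}\quad(0\le i\le15),\qquad
Z:=\sum_{i=0}^{15}N^iZ_i,\qquad
Z':=\sum_{r_0<r\le r_1}h_{j(r)}x_{r,0}.
\]
Condition on all the digits that do not appear in these sums. Then
$Y_k=y_0+Z+Z'$ with $y_0$ fixed, and $Z_0,\ldots,Z_{15},Z'$ are independent.

As in Lemma~\ref{lm:conf}, each $p^\ell h_\ell^{-1}Z_i$ is integral, with modulus
at most $2\ell p^{\ell+1}<N/2$. Expanding $p^\ell h_\ell^{-1}Z$ in base $N$
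therefore shows that $Z$ determines $Z_0,\ldots,Z_{15}$. By (\ref{digits}) with
$s=0$, the atoms of $Z$ have mass at most $p^{-32r_0}$. Moreover
$Z\in p^{-r_0}\dH(\dZ)$, so the event $Y_k=y$ forces
$Z'\in y-y_0+p^{-r_0}\dH(\dZ)$. Using (\ref{digits}) again,
\[
\PP\left(Y_k=y\mid g_1,\ldots,g_k\right)\ \le\ p^{-2(r_1-r_0)}\,p^{-32r_0}
\ =\ p^{-2r_1-30r_0}.
\]
By (\ref{depth}), we have $2r_1+30r_0\ge(1-3/p)(2k+60\ell)\ge2k+0.59n$.
\end{proof}

\subsection{Two routes to equilibrium}\label{sec:routes}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to prove (iii). Set $\eta:=1/(2n)$. The element $a$ will be chosen in
$Q$, viewed as the subgroup $\{0\}\times Q$. The walk makes \emph{heavy} jumps,
uniform on $S$, at rate $1-\eta$, and \emph{light} jumps $a^{\pm1}$ at rate $\eta$.

\medskip\noindent\emph{The slow route.}
With probability $e^{-0.79}-o(1)>0.45$, the time interval $[0,1.58n]$ contains no
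light jump and at most $1.59n$ heavy jumps. Let us count the positions that can be
reached in this way. For $k$ heavy jumps, there are $|R|^k$ sequences of
rotations. For each of them, Lemma~\ref{lm:conf} leaves at most
$p^{2k+0.6n+o(n)}$ values for each coordinate of the translation. The number of
positions is thus at most
\[
\sum_{k\le1.59n}p^{2.001k}\,p^{m(2k+0.6n+o(n))}\ \le\ q^{3.19+3.78m}.
\]
Since $m\ge1$ and $|G|\sim q^{3+4m}$, this is $o(|G|)$. Hence, for any choice
of $a$,
\begin{equation}\label{slow}
\tmix(0.4)\ \ge\ 1.58n.
\end{equation}

\medskip\noindent\emph{The fast route.}
Set $t:=1.52n$. Let $E$ be the event that $[0,t]$ contains exactly one light jump,
and that this jump occurs in $[1.25n,1.45n]$. Then $\PP(E)=0.1e^{-0.76}>0.046$.
We will show that if $a$ is uniform on $Q$, then
\begin{equation}\label{goal}
\EE\left[\tv(X_t\mid E,a)\right]\ \longrightarrow\ 0.
\end{equation}
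Given $E$, the numbers $k,k'$ of heavy jumps before and after the light jump
satisfy
\begin{equation}\label{kk}
1.24n\le k\le1.46n,\qquad0.06n\le k'\le0.28n,\qquad k+k'\ge1.51n
\end{equation}
with probability $1-o(1)$. By convexity, we may condition on such values of
$k,k'$ and on the sign of the light jump. That jump is then a uniform element $b$
of $Q$, determined by $a$ and independent of the heavy jumps.

The rotation of $X_t$ is $hbh'$, where $h$ and $h'$ are independent products of
$k$ and $k'$ uniform elements of $R$. Translation by $b$ is an isometry of the
space of centered functions on $Q$. So (\ref{ramanujan}) gives, for every $b$,
\begin{equation}\label{rotmix}
\tv(hbh'\mid b)\ \le\ \sqrt{|Q|}\,p^{-0.999(k+k')}\ \le\ q^{-0.008}.
\end{equation}

Now condition on the rotations of all heavy jumps. Given $b$, the coordinates of
the translation of $X_t$ are independent copies of $Y+hbY'$, where $Y$ and $Y'$
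are the independent contributions of the two blocks of heavy jumps. With
probability $1-o(1)$, the rotations of both blocks satisfy the conclusion of
Lemma~\ref{lm:spread}, and we fix such rotations.

For the first block, the integer quaternion in Lemma~\ref{lm:conf} has modulus at
most $q^{0.88+o(1)}<q/2$. Hence distinct values of $Y$ remain distinct modulo $q$.
For the second block, the modulus is at most $q^{0.29+o(1)}<\sqrt q/2$. Hence
distinct values of $Y'$ have an invertible difference modulo $q$. After reduction
modulo $q$, we thus have by (\ref{kk})
\[
\at(Y)\le q^{-3.07},\qquad\at(Y)\,\at(Y')\le q^{-4.2}.
\]
Parseval's identity gives $\sum_\xi|\widehat Y(\xi)|^2\le q^4\at(Y)$. Averaging
(\ref{fourier}) over $b$ and using Lemma~\ref{lm:rot},
\begin{align*}
4\,\EE\left[\tv(Y+hbY'\mid b)^2\right]
&\le\sum_{\xi\ne0}|\widehat Y(\xi)|^2\ \EE\left[|\widehat{Y'}(\xi hb)|^2\right]\\
&\le q^4\,\at(Y)\left(\at(Y')+\frac1q\right)\ \le\ 2q^{-0.07}.
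\end{align*}
The distance for $m$ independent coordinates is at most $m$ times the distance
for one. Together with (\ref{split}) and (\ref{rotmix}), this proves (\ref{goal}).

We may therefore choose a deterministic $a$ such that $\tv(X_t\mid E)\to0$. By
(\ref{event}), we then have $\tmix(0.96)\le1.52n$. Since $1.58/1.52>1.03$,
comparing with (\ref{slow}) yields (iii).
\end{proof}

\subsection{Nilpotent groups from algebraic curves}\label{sec:nil}
For Theorem~\ref{th:nil}, we need a space of linear maps in which generic
elements have large rank, while maps of rank one already form an expanding
generating set. As in the multiplication algorithm of Chudnovsky and Chudnovsky
\cite{CC}, we obtain it by evaluating functions at the points of a curve.

Fix $q:=2^{1000}$ and a non-trivial character $\psi\colon\dF_q\to\{\pm1\}$. Since
$q$ is a square, there are smooth projective, absolutely irreducible curves over
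$\dF_q$ with genus $g\to\infty$ and $(\sqrt q-1+o(1))g$ rational points
\cite{GS}. Choose a rational point $o$ and a set $\mathcal Y$ of
$N:=g\sqrt q/2$ other rational points. Let $\cL_j$ be the space of rational
functions with no pole outside $o$, and a pole of order at most $jg$ at $o$. We
use the following standard consequences of the Riemann--Roch theorem, for $j\ge2$.
\begin{enumerate}[(a)]
\item $\dim\cL_j=(j-1)g+1$.
\item The functions in $\cL_j$ that vanish at $k$ given points of $\mathcal Y$
form a space of dimension at most $\max\{0,jg+1-k\}$.
\end{enumerate}
With stars denoting $\dF_q$-duals, set
\[
A:=\cL_{42}^*,\qquad B:=\cL_2,\qquad Z:=\cL_{40}^*.
\]
Their dimensions are $41g+1$, $g+1$ and $39g+1$. For $a\in A$ and $b\in B$, define
$a\cdot b\in Z$ by $(a\cdot b)(\zeta):=a(b\zeta)$. Our group is
$G:=A\times B\times Z$, with
\[
(a,b,z)(a',b',z'):=(a+a',\,b+b',\,z+z'+a\cdot b').
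\]
We view $A,B,Z$ as subgroups of $G$. Each has exponent $2$, the subgroup $Z$ is
central, and the commutator of $a\in A$ and $b\in B$ is $a\cdot b$. Thus $G$ is
two-step nilpotent, and both $\log|G|$ and $\log|G/[G,G]|$ are of order $g$.

Define constants $0<t_1<t_2<1/q$ and $M$, independent of $g$, by
\[
1-e^{-qt_1}=\frac{58}{\sqrt q},\qquad1-e^{-qt_2}=\frac{62}{\sqrt q},\qquad
M:=\left\lceil\frac{10^4\log q}{t_1}\right\rceil.
\]
Our generating set is $S:=S_A\cup S_B\cup\{a_1,\ldots,a_{40}\}$, defined as follows.
\begin{itemize}
\item $S_A:=\{ce_y\colon c\in\dF_q\setminus\{0\},\,y\in\mathcal Y\}$, where
$e_y\in A$ is evaluation at $y$. By Riemann--Roch, any two of the $e_y$ are
linearly independent, so $|S_A|=(q-1)N$.
\item $S_B$ is a set of $Mg$ non-zero elements of $B$ such that each non-trivial
character of $B$ equals $-1$ on at least a quarter of $S_B$. By Hoeffding's
inequality, $Mg$ independent uniform elements fail to form such a set with
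probability at most $|B|e^{-Mg/8}+o(1)=o(1)$.
\item The \emph{special} generators $a_1,\ldots,a_{40}$ are distinct elements of
$A\setminus(S_A\cup\{0\})$, to be chosen later.
\end{itemize}
Note that $|S_A|$, $|S_B|$ and $|S|$ are all of order $g$.

\begin{lemma}[Expansion]\label{lm:nilgap}
Simple random walk on $\mathrm{Cay}(G,S)$ has $\trel=O(1)$.
\end{lemma}
\begin{proof}
Let $f$ be a unit vector in a non-trivial irreducible unitary representation
$\rho$ of $G$, and set $\Delta(s):=\|\rho(s)f-f\|$. The spectral gap is the
infimum, over $\rho$ and $f$, of $\frac1{2|S|}\sum_{s\in S}\Delta(s)^2$. It thus
suffices to show that if $a=ce_y$ and $b$ are independent and uniform on $S_A$ and
$S_B$, then
\begin{equation}\label{nilgap}
\EE\left[\Delta(a)^2+\Delta(b)^2\right]\ \ge\ 1/16.
\end{equation}

Suppose first that $\rho$ is trivial on $Z$, so that it is a character of
$A\times B$. If it is non-trivial on $B$, then $\Delta(b)=2$ with probability at
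least $1/4$. Otherwise, $\rho(ce_y)=\psi(c\varphi(y))$ for some non-zero
$\varphi\in\cL_{42}$. By (b), $\varphi$ has at most $42g\le N/2$ zeros in
$\mathcal Y$, so $\Delta(a)=2$ with probability at least $1/4$.

In the remaining case, $\rho(z)$ is the scalar $\psi(z(\zeta))$ for all $z\in Z$,
where $\zeta\in\cL_{40}$ is non-zero. Then $\rho(a)$ and $\rho(b)$ anticommute
whenever $\psi(c\zeta(y)b(y))=-1$. With probability at least $1/2$ we have
$\zeta(y)\ne0$, and then $b\mapsto\psi(c\zeta(y)b(y))$ is a non-trivial character
of $B$, because $B$ contains the constants. So anticommutation has probability at
least $1/8$. When it occurs,
\[
2=\|\rho(a)\rho(b)f-\rho(b)\rho(a)f\|\le2\Delta(a)+2\Delta(b),
\]
whence $\Delta(a)^2+\Delta(b)^2\ge1/2$. This proves (\ref{nilgap}).
\end{proof}

From now on we speed up time by the factor $|S|$, so that each generator is used
at rate $1$. For each $y\in\mathcal Y$, we also let the trivial element $0e_y$ be
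used at rate $1$, which does not affect the walk. Let $I_t$ be the set of points
$y$ for which some $ce_y$, $c\in\dF_q$, has been used by time $t$. It contains each
point independently with probability $1-e^{-qt}$. Hence, in probability,
\begin{equation}\label{It}
|I_{t_1}|/g\longrightarrow29,\qquad|I_{t_2}|/g\longrightarrow31.
\end{equation}
The total contribution of $S_A$ to the $A$-coordinate of the walk is
$W_t=\sum_{y\in I_t}c_ye_y$, where given $I_t$, the $c_y$ are independent and
uniform on $\dF_q$.

\begin{lemma}[Mixing of the first coordinate]\label{lm:A}
We have $\tv(W_{t_1})\to0$.
\end{lemma}
\begin{proof}
By (\ref{It}), we may condition on $|I_{t_1}|=k$ with $28.5g\le k\le29.5g$. Let
$(I,W)$ and $(I',W')$ be two independent conditioned copies. Given $I$ and $I'$,
the difference $W-W'$ is uniform on the span of $\{e_y\colon y\in I\cup I'\}$. So
$|A|\,\PP(W=W'\mid I,I')-1$ is the number of non-zero functions in $\cL_{42}$ that
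vanish on $I\cup I'$. By (b) and (\ref{fourier}),
\[
4\,\tv(W)^2\ \le\ q^{42g+1-2k}\ \EE\left[q^{|I\cap I'|}\right].
\]
Since $\PP(|I\cap I'|=j)\le\binom kj(k/N)^j$, the expectation is at most
$(1+qk/N)^k\le(2qk/N)^k$. Finally, $2k/(qN)\le118q^{-3/2}\le q^{-1.49}$, so that
\[
4\,\tv(W)^2\ \le\ q^{42g+1-1.49k}\ \le\ q^{1-0.46g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nil}]
\emph{The slow route.}
For $I\subseteq\mathcal Y$, let $A_I\subseteq A$ and $Z_I\subseteq Z$ be the spans
of the evaluations at the points of $I$. Since $e_y\cdot b$ is $b(y)$ times
evaluation at $y$, the set $A_I\times B\times Z_I$ is a subgroup, of order at most
$q^{2|I|}|B|$. Let $k:=\lfloor31.5g\rfloor$. With probability
$e^{-40t_2}-o(1)>0.9$, no special generator is used by time $t_2$, and
$|I_{t_2}|\le k$. Then $X_{t_2}$ lies in one of these subgroups with $|I|=k$.
Their union has size at most
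\[
\binom Nk q^{2k}|B|\ \le\ \left(\frac{eN}k\right)^kq^{2k}|B|\ \le\ q^{2.5k}|B|
\ \le\ q^{79g}|B|\ \le\ q^{-g}|G|.
\]
Hence $\tv(X_{t_2})>1/2$, whatever the special generators are.

\medskip\noindent\emph{The fast route.}
Take $a_1,\ldots,a_{40}$ independent and uniform on $A$. Cut $[0,t_1]$ into $81$
consecutive intervals $J_0,\ldots,J_{80}$ of equal length. Let $E$ be the event
that for each $i$, the clock of $a_i$ rings exactly once in $[0,t_1]$, and does so
during $J_{2i-1}$. Its probability is positive and does not depend on $g$. We work
conditionally on $E$.

Write $X_s=(\alpha_s,b_s,z_s)$. Using $b\in S_B$ at time $s$ adds
$(b,\alpha_s\cdot b)$ to the last two coordinates. The characters of $B\times Z$
are the maps $(b,z)\mapsto\psi(\beta(b)+z(\zeta))$ with $\beta\in B^*$ and
$\zeta\in\cL_{40}$. Let $\cF$ be the $\sigma$-field generated by the special
generators and by $(\alpha_s)_{s\le t_1}$. Given $\cF$, the mean of such a
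character at $(b_{t_1},z_{t_1})$ equals
\begin{equation}\label{nilfourier}
\exp\left\{-\int_0^{t_1}\sum_{b\in S_B}
\left[1-\psi\left(\beta(b)+\alpha_s(b\zeta)\right)\right]\mathrm ds\right\}
\ \le\ \exp\left\{-\frac{Mg}2\,|T_{\beta,\zeta}|\right\}.
\end{equation}
Here $T_{\beta,\zeta}$ is the set of times $s\le t_1$ at which the linear form
$b\mapsto\beta(b)+\alpha_s(b\zeta)$ is non-zero, and $|\cdot|$ is Lebesgue measure.
We claim that with probability at least $1-2q^{-g}$,
\begin{equation}\label{times}
|T_{\beta,\zeta}|\ \ge\ t_1/162\qquad\text{for all }(\beta,\zeta)\ne(0,0).
\end{equation}

To see this, draw independent uniform times $s_i\in J_{2i}$ for $0\le i\le40$. Let
$F$ be the event that for some $\zeta\ne0$, the forty forms
$\alpha_{s_i}-\alpha_{s_{i-1}}$ all vanish on the subspace
$\zeta B\subseteq\cL_{42}$. The $i$-th form is $a_i$ plus a term that does not
depend on the special generators. These forms are therefore independent and
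uniform on $A$. Since $\dim(\zeta B)=g+1$, a union bound gives
\[
\PP(F)\ \le\ q^{39g+1}\,q^{-40(g+1)}\ \le\ q^{-g}.
\]
On the other hand, suppose that (\ref{times}) fails for some pair $(\beta,\zeta)$.
Then $\zeta\ne0$, because $T_{\beta,0}=[0,t_1]$ for $\beta\ne0$. With conditional
probability at least $1/2$, none of the $s_i$ lies in $T_{\beta,\zeta}$, and then
$F$ occurs. This proves the claim.

When (\ref{times}) holds, (\ref{fourier}), (\ref{nilfourier}) and the choice of
$M$ give
\[
4\,\tv\left((b_{t_1},z_{t_1})\mid\cF\right)^2\ \le\ q^{40g+2}\,e^{-Mgt_1/162}
\ \le\ q^{2-21g}.
\]
Moreover, $\alpha_{t_1}=a_1+\cdots+a_{40}+W_{t_1}$ is asymptotically uniform for
any values of the $a_i$, by Lemma~\ref{lm:A}. By (\ref{split}), the average of
$\tv(X_{t_1}\mid E)$ over the special generators tends to $0$. With probability
$1-o(1)$, these are distinct and lie outside $S_A\cup\{0\}$. We may thus fix an
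admissible choice for which $\tv(X_{t_1}\mid E)\to0$.

Set $\varepsilon:=\PP(E)/2$. By (\ref{event}), and in the original time scale,
\[
\tmix(1-\varepsilon)\le t_1|S|,\qquad\tmix(1/2)\ge t_2|S|.
\]
Since $t_1<t_2$ are constants, there is no cutoff. Together with
Lemma~\ref{lm:nilgap}, the second inequality also gives
$\tmix(1/2)=\Theta(\log|G|)$.
\end{proof}

\subsection{Concentration of information}\label{sec:pos}
Theorem~\ref{th:pos} follows from a varentropy estimate. We use the classical
combination of a martingale decomposition with a coupling. The new point is that,
when $G$ has a large abelian subgroup, resampling a short piece of the trajectory
changes its endpoint by a permutation drawn from a small family.

\begin{proposition}[Varentropy estimate]\label{pr:varent}
In the setting of Theorem~\ref{th:pos}, let $m:=[G:A]$ and
$\tau:=2\trel\log(em)$. Then for all $t\ge0$,
\[
\Varent(X_t)\ \le\ C\,\tau\,(t+\tau)\,(\log d)^2,
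\]
where $C$ is universal.
\end{proposition}
\begin{proof}
Since $\trel\ge1/2$, we have $\tau\ge\log(em)\ge1$. Fix $t>0$, and let $\nu$ be
the law of $X_t$, which has full support. Cut $[0,t]$ into $\lceil t/\tau\rceil$
intervals of length at most $\tau$. The varentropy is the sum, over these
intervals $[s,s']$, of $\EE[(M_{s'}-M_s)^2]$, where $M$ is the martingale
$M_s:=\EE[\log\nu(X_t)\mid X_s]$. It suffices to bound each term by
$C\tau^2(\log d)^2$.

\medskip\noindent\emph{The coupling.}
The coset $AX_r$ evolves as a reversible chain on $m$ states, with uniform
stationary law and relaxation time at most $\trel$. From any state, its distance
to equilibrium after time $\tau$ is at most $\frac12\sqrt m\,e^{-\tau/\trel}\le1/4$.
Two walks with arbitrary starting points can thus be coupled, over a period of
length $\tau$, so that they end in the same coset with probability at least $1/2$.

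Let $X'$ be a copy of the walk which equals $X$ up to time $s$ and uses
independent increments during $[s,s']$. From time $s'$ on, apply the above
coupling over successive periods of length $\tau$ until it first succeeds, at a
time $\sigma$. After $\sigma$, let both walks use the same increments. Given the
joint past at time $s'$, each process continues as a random walk. So, by Jensen's
inequality,
\[
\EE\left[(M_{s'}-M_s)^2\right]\ \le\ \frac12\,\EE\left[\Delta^2\right],
\qquad\text{where}\quad\Delta:=\log\frac{\nu(X_t)}{\nu(X_t')}.
\]
Let $J$ be the total number of jumps of the two walks during $[s,\sigma]$. The
$i$-th period is needed with probability at most $2^{1-i}$. Given the past, the
number of jumps it contains is a sum of two Poisson variables of mean $\tau$. The
triangle inequality in $L^2$ therefore gives $\|J\|_2\le C\tau$.

\medskip\noindent\emph{A small family of permutations.}
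Let $B_j$ be the set of products of at most $j$ elements of $\mathrm{supp}(\mu)$,
so that $|B_j|\le d^{j+1}$. Fix a set $\mathcal C$ of representatives of the $m$
cosets $Ax$. Let $\cF_j$ consist of the following permutations of $G$:
\[
x\mapsto xv\quad(v\in B_j),\qquad
x\mapsto cvc^{-1}x\quad(v\in B_j,\ c\in\mathcal C).
\]
Then $|\cF_j|\le2md^{j+1}$. We claim that $X_t'=\Phi(X_t)$ for some $\Phi\in\cF_J$.

Write $X_{\sigma\wedge t}=X_su$ and $X'_{\sigma\wedge t}=X_su'$. Both $u^{-1}u'$
and $u'u^{-1}$ belong to $B_J$. If $\sigma>t$, then $X_t'=X_tu^{-1}u'$, as
required. If $\sigma\le t$, then $X_t'=hX_t$, where
\[
h:=X'_\sigma X_\sigma^{-1}=X_s\,u'u^{-1}X_s^{-1}\ \in\ A.
\]
Write $X_s=bc$ with $b\in A$ and $c\in\mathcal C$. Because $A$ is abelian, we have
$h=b^{-1}hb=c\,u'u^{-1}c^{-1}$. This proves the claim.

\medskip\noindent\emph{Conclusion.}
For any fixed permutation $\Phi$, the fact that $X_t'$ has law $\nu$ gives
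\[
\EE\left[e^{\Delta}\,\mathbf 1_{X_t'=\Phi(X_t)}\right]\ \le\
\EE\left[\frac{\nu(\Phi^{-1}(X_t'))}{\nu(X_t')}\right]\ =\ 1.
\]
The same bound holds for $-\Delta$, since $X_t$ has law $\nu$ too. Summing over
$\Phi\in\cF_j$, we get $\EE[e^{|\Delta|}\mathbf 1_{J=j}]\le4md^{j+1}$. Setting
$L:=\log(2m)+(J+1)\log(2d)$, it follows that
\[
\EE\left[e^{|\Delta|-L}\right]\ \le\ \sum_{j\ge0}2^{-j}\ =\ 2.
\]
Since $(x_+)^2\le2e^x$, we obtain $\|\Delta\|_2\le2+\|L\|_2\le C\tau\log d$, as
desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
Insert Proposition~\ref{pr:varent} into (\ref{window}). The window is then at most
\[
\frac C{\varepsilon^2}\left(\trel+\trel\,\tau\log d+
\sqrt{\trel^2\,\tau\,(\log d)^2\,\tmix(1-\varepsilon)}\right).
\]
We have $\trel^2\tau(\log d)^2=2w$. The first two terms are $O(w)$, because
$\trel\ge1/2$, $\tau\ge1$ and $d\ge2$. This proves the estimate. If
$w\ll\tmix(1/2)$, the window is $o(\tmix(1/2))$ for every $\varepsilon\in(0,1/2)$.
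Since $\tmix(1/2)$ lies between $\tmix(1-\varepsilon)$ and $\tmix(\varepsilon)$,
cutoff follows.
\end{proof}

\end{document}
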